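\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\eps}{\varepsilon}
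\newcommand{\D}{\mathrm{d}}
\newcommand{\df}{\coloneqq}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\transp}{^{\mathsf T}}

\begin{document}

\title[Steady-state approximations under fast regime switching]
{A short proof of the steady-state approximation\\
for Markov processes under fast regime switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arapostathis, Pang and Zheng bounded the gap between the steady state of a
Markov-modulated birth-death process, with switching rate $n^\alpha$, and that of a
diffusion by $O(n^{-(\alpha\wedge1)/2})$.
We give a short proof, in which one identity for the background chain is iterated and the
errors are estimated by counting powers of one parameter.
The same identity yields their criterion for exponential ergodicity.
The original proof uses a third-derivative bound for a Poisson equation that fails in
dimension two, and ours does without it.
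For $\alpha<1$ we assume that the diffusions are uniformly nondegenerate, as the original
proof does implicitly. An example shows that the theorem is false without this condition.
\end{abstract}

\maketitle

\section{Introduction}

Birth-death processes in a rapidly switching environment appear in many queueing models.
Functional limit theorems for infinite-server queues of this kind are proved in
\cite{ABMT,JMTW}, and scheduling of modulated many-server queues is treated in \cite{ADPZ}.
Without modulation, error bounds for diffusion approximations of the steady state were
obtained in \cite{Gurvich} and, by Stein's method, in \cite{BD}.
Arapostathis, Pang and Zheng \cite{APZ} joined these two lines of work.

In their model, a process with bounded jumps has rates of order $n$, which depend on a
finite Markov chain running at speed $n^\alpha$.
They prove a criterion for exponential ergodicity and, as their main result, a steady-state
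diffusion approximation with error of order $\eps=n^{-(\alpha\wedge1)/2}$.
We derive both from the elementary identity \eqref{E-key}.

The ergodicity criterion is Theorem~\ref{T2.1}. It takes one application of the identity.
The Lyapunov function is that of \cite{APZ}, which follows \cite{Kha}, and only the
estimates are shorter.

The approximation is Theorem~\ref{T2.2}.
In \cite{APZ}, three correctors are constructed in coordinates, and six remainders are
estimated separately.
We instead freeze the jump rates at the centering point.
The frozen generator commutes with differentiation, and its correctors are the powers of a
single operator $K$. Each factor of $K$ costs one derivative and gains one factor of $\eps$.
The dependence of the rates on the state needs just one further term.
The resulting sum telescopes, and the comparison of generators reduces to
Lemmas~\ref{L5.1} and~\ref{L5.2}.

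If we granted the estimates for the Poisson equation that are quoted in
\cite[Lemma~5.3]{APZ} from \cite{Gurvich}, the proof would end there
(Remark~\ref{R5.1}). We do not use them, for two reasons.
First, they require uniformly nondegenerate covariance matrices.
This follows from the hypotheses of \cite{APZ} when $\alpha\ge1$, but not when $\alpha<1$,
and in that range the theorem as printed is false (Example~\ref{Ex3.1}).
So we prove the theorem under the original hypotheses for $\alpha\ge1$, and add
nondegeneracy for $\alpha<1$.
Second, they include the Schauder estimate with exponent $1$, which fails for $d\ge2$;
see \cite{Raic,GMS} and Example~\ref{Ex3.2}.
Smoothing alone would repair this at the cost of a logarithm in the rate.
One explicit correction of the smoothed solution, given in \eqref{E-v}, avoids the loss.
The only elliptic estimates we need are the textbook Harnack and Schauder inequalities.

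Several ingredients are known.
Correctors built from the Poisson equation of a fast variable are the perturbed test
functions of \cite{PSV,Kushner}; see \cite{AG,HG} for recent uses in steady state.
Integrating the generator against the stationary law is the method of \cite{BD}.
The correction \eqref{E-v} is of Edgeworth type. It is close in spirit to \cite{BDF},
where higher-order terms are fed back into the stationary equation.
The logarithmic loss for Lipschitz test functions appears in \cite{GMS,FSX,Bonis22}.
For Gaussian approximation of sums it has been removed by other methods
\cite{Bonis20,ZX}.

\subsection{Organization of the paper}
Section~\ref{S2} gives the model and the two theorems.
Section~\ref{S3} contains the two examples mentioned above, which the proofs do not use.
Theorems~\ref{T2.1} and~\ref{T2.2} are proved in Sections~\ref{S4} and~\ref{S5},
independently of each other.

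\subsection{Notation}
We write $\nabla^jg$ for the array of derivatives of order $j$ in the variable
$x\in\RR^d$, $A:B$ for $\sum_{i,j}A_{ij}B_{ij}$, and $\mu(g)$ for $\int g\,\D\mu$.
Also, $a\wedge b\df\min\{a,b\}$ and $a^-\df\max\{-a,0\}$.
The letter $C$ denotes a constant that may change from line to line, but does not depend
on $n$, on the test function $f$, or on the variables $x,k,t$.
The statement $g=O(W)$ means $\abs g\le CW$.
For the gradient of a locally Lipschitz function, it is understood almost everywhere.
A function is norm-like if it tends to $\infty$ as $\abs x\to\infty$.

\section{Model and Results}\label{S2}

Fix $\alpha>0$ and an irreducible rate matrix $Q=[q_{k\ell}]$ on a finite set $\cK$, with
stationary law $\pi$.
Let $\Pi$ be the matrix whose rows all equal $\pi$, and let
$\Upsilon\df(\Pi-Q)^{-1}-\Pi$ be the deviation matrix. Then $Q\Upsilon=\Pi-I$ and
$\Pi\Upsilon=0$.
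These matrices act on a function $g(x,k)$ through the variable $k$.

For each $n$, let $\fX^n\subset\RR^d$ be countable and without accumulation points, and let
$(X^n,J^n)$ be an irreducible, nonexplosive Markov chain on $\fX^n\times\cK$.
The component $J^n$ has rate matrix $n^\alpha Q$.
While $J^n=k$, the component $X^n$ jumps from $x$ to $x+z$ at rate $r^n_k(x,x+z)$.
The following standing hypothesis is that of \cite{APZ}.

\begin{hypothesis}\label{H1}
There are constants $m_0,N_0,C_0$ and points $x^n_*\in\RR^d$ such that, for all $n$, $k$,
$z$ and $x,x'\in\fX^n$:
\begin{enumerate}
\item[(a)] $r^n_k(x,x+z)=0$ if $\abs z>m_0$;
\item[(b)] at most $N_0$ jumps from $x$ have positive rate in regime $k$;
\item[(c)] $\abs{r^n_k(x,x+z)-r^n_k(x',x'+z)}\le C_0(n^{\alpha/2}+\abs{x-x'})$;
\item[(d)] $r^n_k(x,x+z)\le C_0(n^{\alpha/2}+\abs{x-x^n_*}+n)$.
\end{enumerate}
\end{hypothesis}

\begin{definition}
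With $\beta\df\max\{\frac12,1-\frac\alpha2\}$, set
\[
h\df n^{-\beta},\qquad \eta\df n^{-\alpha},\qquad \eps\df n^{-(\alpha\wedge1)/2},
\qquad \widehat X^n\df h(X^n-x^n_*).
\]
We write $\rho_z(x,k)$ for the rate at which $\widehat X^n$ jumps from $x$ to $x+hz$ in
regime $k$.
\end{definition}

All that we use about the scaling is
\begin{equation}\label{E-scale}
nh=\eps^{-1},\qquad h\le\eps\le1,\qquad \eta\le\eps^2.
\end{equation}
The generator of $(\widehat X^n,J^n)$ is $\widehat\cL=\cL+\eta^{-1}Q$, where
\[
\cL g(x,k)\df\sum_z\rho_z(x,k)\,\delta_zg(x,k),\qquad
\delta_zg(x,k)\df g(x+hz,k)-g(x,k).
\]
Since $Q\Upsilon=\Pi-I$, any functions $v(x)$ and $g(x,k)$ satisfy
\begin{equation}\label{E-key}
\widehat\cL(v+\eta\Upsilon g)=\Pi g+(\cL v-g)+\eta\,\cL\Upsilon g.
\end{equation}

\subsection{Exponential ergodicity}
On functions of $x$ alone, $\Pi\cL$ is the generator of the averaged chain.

\begin{theorem}[{\cite[Theorem~2.1]{APZ}}]\label{T2.1}
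Let $\cV^n\in C(\RR^d)$ be nonnegative and norm-like.
Suppose that, for some $\eps_0>0$, all $x\in\RR^d$ and all $\abs y,\abs z<\eps_0$,
\begin{equation}\label{E-V}
\begin{aligned}
(1+\abs x)\,\abs{\cV^n(x+y)-\cV^n(x)}&\le C\abs y\,(1+\cV^n(x)),\\
(1+\abs x^2)\,\abs{\cV^n(x+y+z)-\cV^n(x+y)-\cV^n(x+z)+\cV^n(x)}
&\le C\abs y\abs z\,(1+\cV^n(x)).
\end{aligned}
\end{equation}
Suppose also that $\Pi\cL\cV^n\le\overline C_1-\overline C_2\cV^n$ on the state space for
all large $n$, with positive constants independent of $n$.
Then, for all large $n$, there is a function $\widehat\cV^n(x,k)$ such that
\begin{equation}\label{E-T2.1}
\tfrac12(\cV^n-1)\le\widehat\cV^n\le\tfrac32\cV^n+\tfrac12,\qquad
\widehat\cL\widehat\cV^n\le C(1+\cV^n(0))-\tfrac13\overline C_2\widehat\cV^n,
\end{equation}
and $(\widehat X^n,J^n)$ is exponentially ergodic.
Its stationary laws are tight if $\sup_n\cV^n(0)<\infty$ and $\inf_n\cV^n$ is norm-like.
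\end{theorem}

\begin{remark}
The last two uniformity conditions are implicit in \cite{APZ}, and are automatic if
$\cV^n$ does not depend on $n$. Tightness needs some such condition.
For the $M/M/\infty$ queue with arrival rate $n$, unit service rate, $\alpha=1$ and
$x^n_*=0$, the functions $(x/\sqrt n-1)^2$ satisfy the other hypotheses, while the
stationary laws escape to infinity.
\end{remark}

\subsection{Steady-state approximations}
Here the rates are interpolated by functions $\xi^n_z(x,k)$, $x\in\RR^d$, which vanish for
$\abs z>m_0$ and equal $r^n_k(x,x+z)$ for $x\in\fX^n$.
They may be negative off the state space, as they are in the examples of \cite{APZ}. Put
\[
\Xi^n(x,k)\df\sum_z z\,\xi^n_z(x,k),\qquad
\Gamma^n(x,k)\df\sum_z zz\transp\xi^n_z(x,k).
\]

\begin{assumption}\label{A2.1}
There are a constant $\widetilde C$ and points $x^n_*$ with the following properties.
\begin{enumerate}
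\item[(i)] For each $n,x,k$, at most $\widetilde C$ of the numbers $\xi^n_z(x,k)$ are nonzero.
\item[(ii)] $\sum_k\pi_k\Xi^n(x^n_*,k)=0$.
\item[(iii)] $\abs{\xi^n_z(x,k)-\xi^n_z(y,k)}\le\widetilde C\abs{x-y}$ and
$\abs{\xi^n_z(x^n_*,k)}\le\widetilde Cn$.
\item[(iv)] The matrices $n^{-1}\Gamma^n(x^n_*,k)$ are positive definite and converge to
positive definite limits.
\end{enumerate}
\end{assumption}

We center $X^n$ at these points, and extend the scaled rates to $\RR^d$ by
$\rho_z(x,k)\df\xi^n_z(x^n_*+x/h,k)$.
Writing $\Xi_k\df\Xi^n(x^n_*,k)$, we define
\begin{gather*}
\bar b^n(x)\df h\sum_k\pi_k\sum_z z\,\rho_z(x,k),\qquad
\bar a^n\df h^2\sum_k\pi_k\Gamma^n(x^n_*,k),\\
\Theta^n\df\eta h^2\sum_{k,\ell}\pi_k\Upsilon_{k\ell}
\bigl(\Xi_k\Xi_\ell\transp+\Xi_\ell\Xi_k\transp\bigr),\qquad
\Sigma^n\df\bar a^n+\Theta^n.
\end{gather*}
Our $\Theta^n$ is the symmetric part of the matrix so named in \cite{APZ}.
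It is positive semidefinite, because for $g\colon\cK\to\RR$ and $\psi=\Upsilon g$ we have
\[
\pi(g\,\Upsilon g)=-\pi(\psi\,Q\psi)
=\tfrac12\sum_{k\ne\ell}\pi_kq_{k\ell}(\psi_k-\psi_\ell)^2\ge0.
\]
The approximating diffusion $\widehat Y^n$ has generator
\[
\sA^nv\df\tfrac12\Sigma^n:\nabla^2v+\langle\bar b^n,\nabla v\rangle.
\]

\begin{assumption}\label{A2.2}
There are a norm-like function $\sV\in C^2(\RR^d)$, a constant $\kappa>0$ and an open ball
$\sB$ such that $\sV\ge1$, $\sV(x+y)\le C\sV(x)$ for $\abs y\le1$, and
$\sA^n\sV\le\mathbf 1_{\sB}-\kappa\sV$ for all $n$.
\end{assumption}

Let $\nu^n$ be the stationary law of $\widehat Y^n$, and put
$W_m(x)\df(1+\abs x)^m\sV(x)$.
The nondegeneracy condition discussed in the introduction is
\begin{equation}\label{E-ell}
\Sigma^n\ge cI\qquad\text{for some $c>0$ and all $n$.}
\end{equation}
If $\alpha\ge1$, then $h^2=1/n$, so \eqref{E-ell} follows from
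Assumption~\ref{A2.1}\,(iv).

\begin{theorem}[{\cite[Theorem~2.2]{APZ}}]\label{T2.2}
Let Assumptions~\ref{A2.1} and~\ref{A2.2} hold, together with \eqref{E-ell} if $\alpha<1$.
Suppose that $(\widehat X^n,J^n)$ is ergodic, and that its stationary law $\mu^n$
satisfies $\mu^n(W_5)<\infty$.
Then every locally Lipschitz $f\colon\RR^d\to\RR$ with $\abs f\le\sV$ and
$\abs{\nabla f}\le\sV$ satisfies
\begin{equation}\label{E-T2.2}
\abs{\mu^n(f)-\nu^n(f)}\le C\,n^{-(\alpha\wedge1)/2}\,\mu^n(W_5).
\end{equation}
In particular, the gap is of order $n^{-(\alpha\wedge1)/2}$ if
$\limsup_n\mu^n(W_5)<\infty$.
\end{theorem}

This class of test functions contains that of \cite{APZ}, where the $C^{0,1}$ norm of $f$
on the ball of radius $(1+\abs x)^{-1}$ about $x$ is required to be at most $\sV(x)$.

\section{Examples}\label{S3}

\begin{example}[Condition \eqref{E-ell} cannot be dropped]\label{Ex3.1}
Take $d=1$, $\alpha=\frac12$, $n\ge2$, $\fX^n=\mathbb Z$ and $x^n_*=0$. Then
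$\eps=n^{-1/4}$ and $h=n^{-3/4}$. Let
\[
b(x)\df\operatorname{sgn}(x)\min\{\abs x,2-\abs x\},\qquad
p(x)\df1+\eps(x+2)^-,\qquad q(x)\df p(x)-\eps b(x).
\]
The jumps are $\pm1$, with the positive rates $\rho_1=np$ and $\rho_{-1}=nq$ in every regime.
Since $n\eps h=1$, Hypothesis~\ref{H1} and Assumption~\ref{A2.1} hold, with
$\bar b^n=b$ and $\Sigma^n=2n^{-1/2}$.
Since $xb(x)\le2-x^2/2$, Assumption~\ref{A2.2} holds with $\sV=1+x^2/10$,
$\kappa=\frac14$ and $\sB=(-4,4)$.
The law $\nu^n$ is symmetric, because $b$ is odd.

On $h\mathbb Z$, detailed balance reads $\mu^n(x)q(x)=\mu^n(x-h)p(x-h)$.
For $x>0$, with products taken over $y\in h\mathbb Z$, it gives
\[
\frac{\mu^n(x)}{\mu^n(-x)}
=\frac{p(-x)}{q(x)}\prod_{0<y<x}\frac{p(y)p(-y)}{q(y)q(-y)}
\ge\prod_{0<y<x\wedge2}\frac1{1-\eps^2b(y)^2}.
\]
Indeed, $p(-x)\ge q(x)$, and the factors with $y\ge2$ equal $1$.
The right side is at least $1$. It tends to $\infty$ uniformly in $x\ge1$, because
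$\eps^2/h\to\infty$.
Next, $\mu^n(x)/\mu^n(x-h)=1/q(x)$ is at least $1$ for $0<x\le2$, and at most $1/(1+h)$
for $x\ge3$.
Hence the chain is ergodic, and each moment of $\mu^n$ is bounded in $n$.
Moreover, $\mu^n([0,1))\le2\mu^n([1,2])$, so $\mu^n([1,\infty))\ge\frac16$.
For $f(x)=\frac12\max\{-1,x\wedge1\}$ we conclude that
$\liminf_n\mu^n(f)\ge\frac1{12}$, whereas $\nu^n(f)=0$.
\end{example}

\begin{example}[Third derivatives need not be locally bounded]\label{Ex3.2}
Two independent $M/M/\infty$ queues lead to $\sA=\Delta-\langle x,\nabla\rangle$ on $\RR^2$.
Let $u$ have compact support, be smooth off the origin, and equal $P(x)\log\abs x$ near
the origin, where $P(x)=x_1^3-3x_1x_2^2$.
Then $u\in C^2$, and $\Delta u=6P(x)/\abs x^2$ near the origin, so $\sA u$ is Lipschitz.
Yet $\partial_1^3u=6\log\abs x+O(1)$ there.
\end{example}

\section{Proof of Theorem~\ref{T2.1}}\label{S4}

\begin{proof}[Proof of Theorem~\ref{T2.1}]
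Take $n$ so large that $m_0h<\eps_0$, and write $\cV=\cV^n$.
Define $\widehat\cV\df\cV+\eta\Upsilon\cL\cV$. By \eqref{E-key},
\[
\widehat\cL\widehat\cV=\Pi\cL\cV+\eta\,\cL\Upsilon\cL\cV.
\]
Let $y$ be a possible jump from $x$. Hypothesis~\ref{H1} and \eqref{E-scale} give
\[
\sqrt\eta\,h\,\rho_z=O(1+\eps\abs x),\qquad \sqrt\eta\,\delta_y\rho_z=O(1).
\]
Combine these bounds with \eqref{E-V} and the product rule
$\delta_y(\rho_z\,\delta_z\cV)
=\delta_y\rho_z\,\delta_z\cV+\rho_z(\cdot+hy)\,\delta_y\delta_z\cV$.
With $\theta(x)\df(1+\eps\abs x)/(1+\abs x)\le1$, we obtain in turn
\[
\sqrt\eta\,\cL\cV=O\bigl(\theta(1+\cV)\bigr),\qquad
\sqrt\eta\,\delta_y\cL\cV=O\Bigl(h\,\frac{1+\cV}{1+\abs x}\Bigr),\qquad
\eta\,\cL\Upsilon\cL\cV=O\bigl(\theta(1+\cV)\bigr).
\]
The first bound gives $\abs{\widehat\cV-\cV}\le\frac12(1+\cV)$ for large $n$.
Since $\theta\le\eps+(1+\abs x)^{-1}$, the third is at most
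$\frac12\overline C_2(1+\cV)$ for large $n$, outside a fixed ball.
On that ball $1+\cV\le C(1+\cV(0))$, by iteration of \eqref{E-V}.
Thus $\widehat\cL\widehat\cV\le C(1+\cV(0))-\frac12\overline C_2\cV$, which proves
\eqref{E-T2.1}.
For an irreducible chain, such a drift inequality for the positive norm-like function
$1+\widehat\cV$ implies exponential ergodicity \cite[Theorem~6.1]{MT}.
It also bounds the stationary mean of $\cV$ by $C(1+\cV(0))$, which gives tightness.
\end{proof}

\section{Proof of Theorem~\ref{T2.2}}\label{S5}

We drop the index $n$, and write $b\df\bar b^n$ and $\cD v\df\frac12\Sigma:\nabla^2v$.
By Assumption~\ref{A2.1},
\begin{equation}\label{E-rates}
\sum_z\abs{\rho_z(0,k)}\le Cn,\qquad
\sum_z\abs{\rho_z(x,k)-\rho_z(y,k)}\le Ch^{-1}\abs{x-y}.
\end{equation}
In particular $\abs{\nabla b}\le C$ and $\Sigma\le CI$; also $b(0)=0$.
By Assumption~\ref{A2.2},
\begin{equation}\label{E-W}
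W_m(x+y)\le Ce^{C\abs y}W_m(x),
\end{equation}
so bounded shifts of the argument do not affect an estimate $O(W_m)$.

Split $\cL=\cL_0+\cL_1$, where $\cL_0g\df\sum_z\rho_z(0,k)\,\delta_zg$ has frozen rates,
and put
\[
K\df\eta\Upsilon\cL_0.
\]
Both $\cL_0$ and $K$ commute with derivatives in $x$.
By \eqref{E-scale} and \eqref{E-rates},
\begin{equation}\label{E-count}
\nabla g=O(W_m)\quad\Longrightarrow\quad
\cL_0g=O(\eps^{-1}W_m),\quad Kg=O(\eps W_m),\quad \cL_1g=O(W_{m+1}).
\end{equation}
On functions of $x$ alone, define
\[
\cE\df\Pi\cL_0(I+K+K^2)-\cD.
\]
This operator also commutes with derivatives. We first show that it is small.

\begin{lemma}\label{L5.1}
If $v\in C^3(\RR^d)$ and $\nabla^3v=O(W_m)$, then $\cE v=O(\eps W_m)$.
\end{lemma}

\begin{proof}
Let $Gg\df\langle h\Xi_k,\nabla g\rangle$ be the first-order part of $\cL_0$.
Its coefficients are $O(\eps^{-1})$, and $\Pi Gv=0$ by Assumption~\ref{A2.1}\,(ii).
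Since $nh^3\le\eps$, Taylor's formula gives
\[
\Pi\cL_0v=\tfrac12\bar a:\nabla^2v+O(\eps W_m).
\]
Since $nh^2\le1$, it also gives $(\cL_0-G)g=O(W_m)$ whenever $\nabla^2g=O(W_m)$. Hence
\[
\cL_0\Upsilon\cL_0v-G\Upsilon Gv
=(\cL_0-G)\Upsilon\cL_0v+G\Upsilon(\cL_0-G)v=O(\eps^{-1}W_m).
\]
By the definition of $\Theta$, we have $\eta\,\Pi G\Upsilon Gv=\frac12\Theta:\nabla^2v$.
Therefore $\Pi\cL_0Kv=\frac12\Theta:\nabla^2v+O(\eps W_m)$.
Finally, $\cL_0K^2v=O(\eps W_m)$ by \eqref{E-count}. Add the three estimates.
\end{proof}

The next lemma is the comparison of generators.

\begin{lemma}\label{L5.2}
Suppose that $v\in C^4(\RR^d)$ satisfies
\begin{equation}\label{E-adm}
\abs v+\abs{\nabla v}+\abs{\nabla^2v}+\eps\abs{\nabla^3v}+\eps\abs{\nabla^4v}=O(W_3).
\end{equation}
Then $\abs{\mu(\sA v+\cE v)}\le C\eps\,\mu(W_5)$.
\end{lemma}

\begin{proof}
Let
\[
\phi\df v+Kv+K^2v+K^3v+\eta\Upsilon\cL_1v.
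\]
This is $v+\eta\Upsilon g$ with $g=\cL_0(I+K+K^2)v+\cL_1v$, so \eqref{E-key} gives
\begin{equation}\label{E-tel}
\widehat\cL\phi=(\cD+\cE)v+\Pi\cL_1v
+\cL_0K^3v+\cL_1(K+K^2+K^3)v+\eta\,\cL\Upsilon\cL_1v.
\end{equation}
Taylor's formula, \eqref{E-rates} and $b(0)=0$ yield
$\Pi\cL_1v=\langle b,\nabla v\rangle+O(hW_4)$.

The last three terms of \eqref{E-tel} are $O(\eps W_5)$ by \eqref{E-count}.
For the first, $\nabla K^3v=O(\eps^2W_3)$.
For the second, $\nabla K^jv=O(\eps W_3)$ for $j=1,2,3$.
For the third, $\delta_zv$ and its gradient are $O(hW_3)$, so $\nabla\cL_1v=O(W_4)$ by
\eqref{E-rates} and the product rule, and $\eta\le\eps^2$.
Thus $\widehat\cL\phi=\sA v+\cE v+O(\eps W_5)$.

Now $\phi=O(W_4)$, and for fixed $n$ the total jump rate grows at most linearly.
So the product of $\abs\phi$ and the total jump rate is $\mu$-integrable.
The balance equations and Fubini's theorem then give $\mu(\widehat\cL\phi)=0$.
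\end{proof}

\begin{remark}\label{R5.1}
Neither lemma uses \eqref{E-ell}.
Suppose that $\sA u=\nu(f)-f$ has a solution with $\nabla^ju=O(W_3)$ for $0\le j\le3$, as
is assumed in the proof in \cite{APZ}.
Mollifying $u$ at scale $\eps$ gives a function $v$ satisfying \eqref{E-adm}, with
$\sA v=\sA u+O(\eps W_4)$ and $\cE v=O(\eps W_3)$.
Lemma~\ref{L5.2} then proves \eqref{E-T2.2} at once.
So we also recover every degenerate case in which those bounds hold.
\end{remark}

In general, only the combination $\cD u$ of second derivatives is locally Lipschitz.
To show this, we use two standard estimates for an operator
$A=\cD+\langle\tilde b,\nabla\rangle$ satisfying \eqref{E-ell}.
\begin{itemize}
\item \emph{Harnack's inequality} \cite[Theorems~8.17 and~8.18]{GT}.
If $\omega\ge0$ is $C^2$ on the concentric enlargement $4B$ of a ball $B$, then
$\sup_B\omega\le C(\inf_B\omega+\sup_{4B}\abs{A\omega})$.
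\item \emph{Schauder's estimate} \cite[Theorem~6.2]{GT}.
If $\omega\in C^{2,1/2}$ solves $A\omega-\lambda\omega=g$ in the unit ball, with
$0\le\lambda\le1$, then
$\abs{\nabla\omega(0)}+\abs{\nabla^2\omega(0)}
\le C(\sup\abs\omega+\lVert g\rVert_{C^{0,1/2}})$.
\end{itemize}
The constants depend only on the ball, the ellipticity bounds, and the $C^{0,1/2}$ norm of
$\tilde b$ there.

\begin{lemma}\label{L5.3}
Let $f$ be as in Theorem~\ref{T2.2}, and bounded.
Then there is $u\in C^2(\RR^d)$ such that $\cD u$ is locally Lipschitz and
\begin{equation}\label{E-u}
\sA u=\nu(f)-f+\eps u,\qquad \nabla^ju=O(W_j)\quad(j=0,1,2),\qquad
\nabla\cD u=O(W_3).
\end{equation}
\end{lemma}

\begin{proof}
Let $U(x)\df\Exp_x\int_0^\infty e^{-\eps t}f(\widehat Y(t))\,\D t$.
It is the limit of the solutions of the Dirichlet problems on increasing balls, and hence
a bounded $C^{2,1/2}_{\mathrm{loc}}$ solution of $\sA U=\eps U-f$.
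Stationarity gives $\eps\nu(U)=\nu(f)$.
By Assumption~\ref{A2.2} and It\^o's formula,
$\Exp_x\sV(\widehat Y(t))\le e^{-\kappa t}\sV(x)+1/\kappa$.
Hence $\nu(\sV)\le1/\kappa$, and $\abs{\sA U}\le C_1\sV$ for a constant $C_1$.

Put $M\df2C_1/\kappa$. The functions $\pm U-M\sV$ tend to $-\infty$, and
$\sA(\pm U-M\sV)>0$ off $\sB$. So they attain their maxima in $\sB$, and
\[
\inf_{\sB}U-M\sV\le U\le\sup_{\sB}U+M\sV.
\]
Harnack's inequality, applied to $\sup_{\sB}U+M\sup_{4\sB}\sV-U$, gives
$\sup_{\sB}U-\inf_{\sB}U\le C$.
Therefore $u\df U-\nu(U)$ is $O(\sV)$, and it solves the equation in \eqref{E-u}.

Fix $x$, and let $r=(1+\abs x)^{-1}$.
The function $y\mapsto u(x+ry)$ solves an equation with $\lambda=r^2\eps$ and drift
$rb(x+ry)$. This drift is uniformly bounded and Lipschitz on the unit ball.
Schauder's estimate gives $r\abs{\nabla u(x)}+r^2\abs{\nabla^2u(x)}\le C\sV(x)$.
Differentiating $\cD u=\nu(f)-f+\eps u-\langle b,\nabla u\rangle$ gives the last bound.
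\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2.2}]
By truncation and dominated convergence, we may assume that $f$ is bounded.
Take $u$ from Lemma~\ref{L5.3}.
Let $H_tg(x)\df\Exp g(x+\sqrt t\,Z)$, where $Z\sim N(0,\Sigma)$, so that
$\partial_tH_t=\cD H_t$. Define
\begin{equation}\label{E-v}
w\df\int_{\eps^2}^1H_tu\,\D t,\qquad v\df H_{\eps^2}u+\cE w.
\end{equation}
Since $\cD\cE w=\cE H_1u-\cE H_{\eps^2}u$, the term $\cE H_{\eps^2}u$, which would cost a
logarithm, cancels from $(\cD+\cE)v$. This leaves
\begin{equation}\label{E-final}
\sA v+\cE v=H_{\eps^2}\cD u+\langle b,H_{\eps^2}\nabla u\rangle
+\cE H_1u+\cE^2w+\langle b,\nabla\cE w\rangle.
\end{equation}

We now estimate these terms. For $0<t\le1$, by \eqref{E-W} and differentiation of the
Gaussian density,
\begin{equation}\label{E-heat}
g=O(W_m)\ \Rightarrow\ \nabla^jH_tg=O(t^{-j/2}W_m),\qquad
\nabla g=O(W_m)\ \Rightarrow\ H_tg-g=O(\sqrt t\,W_m).
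\end{equation}
Hence $\nabla^jH_tu=O(W_2)$ for $j\le2$, and $\nabla^3H_tu=O(t^{-1/2}W_2)$.
For $4\le j\le7$,
\[
\nabla^jH_tu=\nabla^jH_1u-\int_t^1\nabla^{j-1}H_s\nabla\cD u\,\D s
=O\bigl(t^{(3-j)/2}W_3\bigr).
\]
In particular, $H_{\eps^2}u$ satisfies \eqref{E-adm}.
Integrating in $t$, we find
\[
\abs{\nabla^3w}+\abs{\nabla^4w}+\eps\abs{\nabla^5w}+\eps\abs{\nabla^6w}
+\eps^2\abs{\nabla^7w}=O(W_3).
\]
Lemma~\ref{L5.1}, applied to $w$ and its derivatives, turns this into
\begin{equation}\label{E-Ew}
\eps^{-1}\abs{\cE w}+\eps^{-1}\abs{\nabla\cE w}+\abs{\nabla^2\cE w}
+\abs{\nabla^3\cE w}+\eps\abs{\nabla^4\cE w}=O(W_3).
\end{equation}
So $v$ satisfies \eqref{E-adm}.

By \eqref{E-u} and \eqref{E-heat}, the first two terms on the right of \eqref{E-final} add
up to $\sA u+O(\eps W_3)$.
By \eqref{E-Ew} and Lemma~\ref{L5.1}, the other three are $O(\eps W_4)$. Therefore
\[
\sA v+\cE v=\sA u+O(\eps W_4)=\nu(f)-f+O(\eps W_4).
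\]
Integrating against $\mu$ and applying Lemma~\ref{L5.2} gives \eqref{E-T2.2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG}
S.~Allmeier and N.~Gast,
\emph{Bias and refinement of multiscale mean field models}, arXiv:2211.11382.

\bibitem{ABMT}
D.~Anderson, J.~Blom, M.~Mandjes, H.~Thorsdottir, and K.~de~Turck,
\emph{A functional central limit theorem for a Markov-modulated infinite-server queue},
Methodol. Comput. Appl. Probab. \textbf{18} (2016), 153--168.

\bibitem{ADPZ}
A.~Arapostathis, A.~Das, G.~Pang, and Y.~Zheng,
\emph{Optimal control of Markov-modulated multiclass many-server queues},
Stoch. Syst. \textbf{9} (2019), 155--181.

\bibitem{APZ}
A.~Arapostathis, G.~Pang, and Y.~Zheng,
\emph{Exponential ergodicity and steady-state approximations for a class of Markov
processes under fast regime switching}, Adv. in Appl. Probab. \textbf{53} (2021), 1--29.
All statements and numbers cited here refer to the September 2019 version,
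arXiv:1909.05733.

\bibitem{Bonis20}
T.~Bonis,
\emph{Stein's method for normal approximation in Wasserstein distances with application to
the multivariate central limit theorem},
Probab. Theory Related Fields \textbf{178} (2020), 827--860.

\bibitem{Bonis22}
T.~Bonis,
\emph{Stein's method for steady-state diffusion approximation in Wasserstein distance},
arXiv:2202.03928.

\bibitem{BD}
A.~Braverman and J.~G. Dai,
\emph{Stein's method for steady-state diffusion approximations of $M/Ph/n+M$ systems},
Ann. Appl. Probab. \textbf{27} (2017), 550--581.

\bibitem{BDF}
A.~Braverman, J.~G. Dai, and X.~Fang,
\emph{High-order steady-state diffusion approximations}, arXiv:2012.02824.

\bibitem{FSX}
X.~Fang, Q.-M. Shao, and L.~Xu,
\emph{Multivariate approximations in Wasserstein distance by Stein's method and Bismut's
formula}, Probab. Theory Related Fields \textbf{174} (2019), 945--979.

\bibitem{GMS}
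T.~Gallou\"et, G.~Mijoule, and Y.~Swan,
\emph{Regularity of solutions of the Stein equation and rates in the multivariate central
limit theorem}, arXiv:1805.01720.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger,
\emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{Gurvich}
I.~Gurvich,
\emph{Diffusion models and steady-state approximations for exponentially ergodic Markovian
queues}, Ann. Appl. Probab. \textbf{24} (2014), 2527--2559.

\bibitem{HG}
D.~Hurtado-Lange and I.~Grosof,
\emph{Markov modulated JSQ in heavy traffic via the Poisson equation}, arXiv:2603.00387.

\bibitem{JMTW}
H.~M. Jansen, M.~Mandjes, K.~De~Turck, and S.~Wittevrongel,
\emph{Diffusion limits for networks of Markov-modulated infinite-server queues},
Performance Evaluation \textbf{135} (2019).

\bibitem{Kha}
R.~Z. Khasminskii,
\emph{Stability of regime-switching stochastic differential equations},
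Probl. Inf. Transm. \textbf{48} (2012), 259--270.

\bibitem{Kushner}
H.~J. Kushner,
\emph{Approximation and weak convergence methods for random processes, with applications
to stochastic systems theory}, MIT Press, 1984.

\bibitem{MT}
S.~P. Meyn and R.~L. Tweedie,
\emph{Stability of Markovian processes III: Foster--Lyapunov criteria for continuous-time
processes}, Adv. in Appl. Probab. \textbf{25} (1993), 518--548.

\bibitem{PSV}
G.~C. Papanicolaou, D.~Stroock, and S.~R.~S. Varadhan,
\emph{Martingale approach to some limit theorems},
Papers from the Duke Turbulence Conference, Duke Univ., 1977.

\bibitem{Raic}
M.~Rai\v{c},
\emph{A multivariate CLT for decomposable random vectors with finite second moments},
J. Theoret. Probab. \textbf{17} (2004), 573--603.

\bibitem{ZX}
Y.~Zhang and Q.~Xie,
\emph{Gaussian approximation in Wasserstein-$p$: Markovian martingale differences and
stochastic approximation}, arXiv:2609.09480.

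\end{thebibliography}

\end{document}
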